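\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\bn}{\mathfrak b}
\newcommand{\p}{\partial}
\newcommand{\tW}{\widetilde W}
\newcommand{\CJ}{\mathsf{CJ}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\res}{res}

\title[Three residues and the ELSV formula]{Hurwitz numbers, three residues on the Lambert curve, and a short proof of the ELSV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the polynomiality of Hurwitz numbers, the Bouchard--Mari\~no recursion, and the ELSV formula. We construct a candidate for the generating function of Hurwitz numbers algebraically, and verify the cut-and-join equation for it by adding up the three residues of one $1$-form on the Riemann sphere. Polynomiality and the recursion are visible properties of the candidate. The Witten--Kontsevich theorem and Mumford's formula identify its coefficients with Hodge integrals.
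\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g\ge0$, let $\mu=(\mu_1,\dots,\mu_n)$ be a list of positive integers with sum $|\mu|$, and put $\bn=2g-2+n+|\mu|$. The Hurwitz number $h_{g;\mu}$ counts, with weights $1/|\mathrm{Aut}|$, the connected genus $g$ covers of $\C\mathrm P^1$ that have $n$ numbered poles of orders $\mu_1,\dots,\mu_n$ and $\bn$ prescribed simple branch points. For $2g-2+n>0$ it is given by the ELSV formula~\cite{ELSV}
\begin{equation}\label{elsv}
h_{g;\mu}=\bn!\,\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\oM_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_{i=1}^n(1-\mu_i\psi_i)} .
\end{equation}

Two related statements make no mention of moduli spaces. One is \emph{polynomiality}: the quotient of $h_{g;\mu}$ by the factor in front of the integral is a polynomial in~$\mu$. The other is the Bouchard--Mari\~no conjecture~\cite{BM}, derived from~\eqref{elsv} in~\cite{EMS}: the generating functions of Hurwitz numbers obey the topological recursion~\cite{EO} on the Lambert curve $x=ye^{-y}$.

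The known proofs of~\eqref{elsv} are of three kinds. The geometric ones use a compactified Hurwitz space~\cite{ELSV}, or virtual localization on spaces of stable or relative stable maps~\cite{GV,LLZ}.

A second route was opened by Dunin-Barkowski, Kazarian, Orantin, Shadrin and Spitz~\cite{DKOSS}, who establish all three statements in turn. They obtain polynomiality in the semi-infinite wedge space from the commutation theorem for the $\mathcal A$-operators of~\cite{OP}. They then get the recursion by symmetrizing the cut-and-join equation, and reach~\eqref{elsv} through the correspondence between topological recursion and Givental's theory~\cite{Ey,DOSS}. The first step was reproved in~\cite{KLS}, and the first two were widely generalized in~\cite{BDKS}. These later arguments also rest on the wedge space, and they leave the third step as it was.

The third route, and the closest to ours, is that of Guo and Wang~\cite{GW}. They start from the factorization of Mumford's operator into Virasoro and Heisenberg operators found by Liu and Wang~\cite{LW} (see also~\cite{Al}). With it they compute explicit Virasoro constraints for the Hodge tau-function, from which they deduce Kazarian's form~\cite{Ka} of the cut-and-join equation. Undoing Kazarian's change of variables then yields~\eqref{elsv}.

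We too pass from the Virasoro constraints to the cut-and-join equation. Our contribution is to make this passage a single application of the residue theorem, in the original variables. To a candidate generating function we attach a $1$-form on the $y$-sphere with poles at $0$, $\infty$ and $1$. The first two residues add up to the difference of the two sides of the cut-and-join equation, and the third vanishes by a parity argument. We need no wedge space, no factorization of Mumford's operator, no transformed cut-and-join equation, and no general theorem on topological recursion. Polynomiality needs no argument of its own, because the candidate is polynomial by construction.

Several ingredients are borrowed, although we prove them in the form we need. It is classical that the cut-and-join operator is the zero mode of the cube of a free current. The vanishing of the third residue is an instance of the principle, established in~\cite{DKPS}, that the linear and quadratic loop equations imply the higher ones. For rationally weighted Hurwitz numbers, cut-and-join equations are derived from $\mathcal W$-constraints in~\cite{CDO}. The construction of the candidate combines an existence argument of Kontsevich and Soibelman~\cite{KS} with Givental's conjugation~\cite{Gi}. Stirling's series plays the same role as in~\cite{Ey,DKOSS}.

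Section~\ref{sec:pol} contains the main argument and proves polynomiality. In Section~\ref{sec:BM} we read off the Bouchard--Mari\~no recursion. These two sections take for granted only the cut-and-join equation, the Virasoro commutation relations, Lagrange inversion and Stirling's series. Section~\ref{sec:ELSV}, which does not depend on Section~\ref{sec:BM}, proves~\eqref{elsv} from the same two geometric inputs as~\cite{DKOSS}: the Witten--Kontsevich theorem and Mumford's formula.

\section{Polynomiality of Hurwitz numbers}\label{sec:pol}

Put $c_m=m^m/m!$. The goal of this section is the following statement.

\begin{theorem}\label{thm:pol}
For $n\ge1$ and $2g-2+n>0$ there is a symmetric polynomial $P_{g,n}$ such that
\[
h_{g;\mu}=\bn!\;c_{\mu_1}\cdots c_{\mu_n}\,P_{g,n}(\mu_1,\dots,\mu_n).
\]
\end{theorem}

\subsection{The cut-and-join equation}

Consider the series
\[
G=\sum_{g\ge0,\ n\ge1}\frac{\hbar^g}{n!}\sum_{\mu_1,\dots,\mu_n\ge1}\frac{h_{g;\mu}}{\bn!}\,p_{\mu_1}\cdots p_{\mu_n}.
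\]
Let $\chi$ be the operator that multiplies a term of degree $g$ in $\hbar$ and degree $n$ in the remaining variables by $2g-2+n$. Multiplication by a transposition either cuts a cycle of a permutation or joins two cycles. This gives the equation~\cite{GJ,GJV}
\begin{equation}\label{cj}
\chi G+\sum_{m\ge1}mp_m\frac{\p G}{\p p_m}=\CJ(G),
\end{equation}
where
\[
\CJ(G)=\frac12\sum_{i,j\ge1}\left((i+j)p_ip_j\frac{\p G}{\p p_{i+j}}
+ij\,p_{i+j}\Bigl(\hbar\frac{\p^2G}{\p p_i\p p_j}+\frac{\p G}{\p p_i}\frac{\p G}{\p p_j}\Bigr)\right).
\]
On the left, the coefficient of $\hbar^gp_{\mu_1}\cdots p_{\mu_n}$ is multiplied by $\bn$. On the right, this monomial receives contributions only from coefficients with smaller $\bn$. The only monomials with $\bn=0$ are $p_1$ and $\hbar$. Hence $G$ is the unique power series solution of~\eqref{cj} in which $p_1$ has coefficient $1$ and $\hbar$ has coefficient $0$.

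\subsection{Functions on the Lambert curve}

Set
\[
x=ye^{-y},\qquad z=y-1,\qquad
D=x\frac{d}{dx}=\frac{y}{1-y}\frac{d}{dy},\qquad
\frac{dx}{x}=\frac{1-y}{y}\,dy .
\]
Near $y=0$ we use $x$ as a coordinate, and Lagrange inversion gives $y=\sum_{m\ge1}c_mx^m/m$. For $k\ge0$ and $m\ge1$ define
\begin{gather*}
\xi_k=D^{k+2}y=\sum_{i\ge1}c_i\,i^{k+1}x^i,\\
U_m=x^{-m}+c_m\sum_{i\ge1}\frac{i\,c_i}{i+m}\,x^i,\qquad
\beta=\sum_{i,j\ge1}\frac{ij\,c_ic_j}{i+j}\,x^{i+j}.
\end{gather*}
We have $Dy=-1-1/z$ and $\xi_0=-(1+z)/z^3$, and every $\xi_k$ is a polynomial in $1/z$.

Near $y=1$ we use the coordinate $s=z+O(z^2)$ defined by $x=e^{-1-s^2/2}$. Then
\[
D=-\frac1s\frac{d}{ds},\qquad \frac{dx}{x}=-s\,ds .
\]
We write $f^+$ and $f^-$ for the even and odd parts of a Laurent series $f$ in $s$, and call $f$ \emph{regular} if it contains no negative powers of $s$. The operator $D$ preserves parity. An even series $f$ is regular if and only if $Df$ is. On nonzero odd series $D$ lowers the order by exactly $2$, so $D$ and $D+m$ are invertible on odd series. We can therefore define odd series $\eta_k=(-1)^kD^{1-k}z^-$ of order $2k-1$, for $k\ge0$. They satisfy
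\begin{equation}\label{eta}
\eta_1=-z^-,\qquad D\eta_0=\xi_0^-,\qquad D\eta_{k+1}=-\eta_k .
\end{equation}

\begin{lemma}\label{lem:fun}
The series $\xi_k$, $U_m$ and $\beta$ are expansions of rational functions of $y$ with no poles outside $\{0,1\}$. Moreover:
\begin{enumerate}
\item at $y=\infty$ we have $\xi_k=O(y^{-2})$, $U_m=O(y^{-2})$ and $\beta=\frac1{12}+O(y^{-3})$;
\item at $y=1$ the pole of $U_m$ is at most simple, and $U_m^+$ and $\xi_k^+$ are regular;
\item $U_m^-=c_m\sum_{k\ge0}m^k\eta_k$ and $\beta^-=2\sum_{k\ge0}\xi_k^+\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{ode}
(D+m)U_m=c_m\xi_0,\qquad D\beta=\xi_0^2 .
\end{equation}
These equations determine $U_m$ and $\beta$ once the coefficient of $x^{-m}$ in $U_m$ and the value $\beta|_{y=0}=0$ are fixed. Let $q_m=\sum_{j=0}^m m^jy^{j-m}/j!$. The sum $(y\frac{d}{dy}+m-my)q_m$ telescopes to $-mc_my$, that is, $(D+m)q_m=-mc_mDy$. Hence the solutions of~\eqref{ode} are
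\[
U_m=-\frac1m\,Dq_m,\qquad \beta=\frac1{12}+\frac1{3z^3}+\frac1{4z^4}.
\]
This proves rationality. It also proves (1), because $D$ sends a function holomorphic at $\infty$ to $O(y^{-2})$, and (2), because $q_m$ is holomorphic at $y=1$ and $\xi_k^+=D^{k+2}z^+$. Finally, \eqref{eta} gives two more telescoping sums,
\[
(D+m)\sum_km^k\eta_k=\xi_0^-,\qquad D\sum_k\xi_k^+\eta_k=\xi_0^+\xi_0^- .
\]
Comparing them with the odd parts of~\eqref{ode} we obtain (3).
\end{proof}

\subsection{Admissible potentials}

Take variables $t_0,t_1,\dots$, and write $\p_k=\p/\p t_k$ and $\tilde t_k=t_k-\delta_{k,1}$. A \emph{potential} is a series
\[
F=\sum_{g,n\ge0,\ 2g-2+n>0}\hbar^gF_{g,n},
\]
where $F_{g,n}$ is a homogeneous polynomial of degree $n$ in finitely many of the $t_k$. Given a potential, put
\begin{equation}\label{YQ}
\begin{gathered}
\nabla^\pm=\sum_{k\ge0}\xi_k^\pm\p_k,\qquad
Y=\sum_{k\ge0}\tilde t_k\eta_k+\nabla^-F,\\
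Q=Y^2+\hbar(\nabla^-)^2F+\hbar\beta^+ .
\end{gathered}
\end{equation}
Each component of $Y$ or $Q$ of fixed degree in $\hbar$ and in $t$ is a Laurent series in $s$ whose coefficients are polynomials in $t$. Since the $\xi_k^+$ are regular, $\nabla^+$ is a well-defined derivation of the ring of such series, and it preserves regularity.

\begin{definition}
A potential $F$ is \emph{admissible} if $Q$ is regular (the \emph{loop equation}) and $\p_1F=\chi F+\hbar/24$ (the \emph{dilaton equation}).
\end{definition}

\subsection{The three residues}

\begin{proposition}\label{prop:main}
Let $F$ be an admissible potential, and substitute $t_k=\sum_{m\ge1}c_mm^kp_m$ in it. Then
\begin{equation}\label{Phi}
G=\sum_{m\ge1}\frac{c_m}{m^2}\,p_m+\frac12\sum_{i,j\ge1}\frac{c_ic_j}{i+j}\,p_ip_j+F .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be the right hand side of~\eqref{Phi}. In $\Phi$ the monomial $p_1$ has coefficient $1$ and $\hbar$ has coefficient $0$, so it is enough to show that $\Phi$ solves~\eqref{cj}. Put
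\begin{gather*}
\nabla=\sum_{m\ge1}mx^m\frac{\p}{\p p_m},\qquad
V=\sum_{m\ge1}p_mx^{-m}-1+\nabla\Phi,\\
C=V^3+3\hbar V\,\nabla^2\Phi+\hbar^2\nabla^3\Phi .
\end{gather*}
Since $\nabla t_k=\xi_k$, the operator $\nabla$ acts on $F$ and its derivatives as $\sum_k\xi_k\p_k$. Thus
\begin{equation}\label{V}
V=z+\sum_mp_mU_m+\nabla F,\qquad
\nabla^2\Phi=\beta+\nabla^2F,\qquad
\nabla^3\Phi=\nabla^3F .
\end{equation}
By Lemma~\ref{lem:fun}, the coefficient in $C$ of each monomial in $\hbar$ and $p$ is a rational function of $y$ with no poles outside $\{0,1,\infty\}$. Write $\res_af$ for the residue of $f\,dx/x$ at $y=a$, taken coefficient by coefficient. The residue theorem says that
\begin{equation}\label{sum}
\res_0C+\res_\infty C+\res_1C=0 .
\end{equation}

\emph{The residue at $0$.} This is the coefficient of $x^0$ in $C$. The series $\nabla\Phi$, $\nabla^2\Phi$ and $\nabla^3\Phi$ contain only positive powers of $x$, so expanding the definition of $C$ gives
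\begin{equation}\label{res0}
\res_0C=6\,\CJ(\Phi)-6\sum_mmp_m\frac{\p\Phi}{\p p_m}-1 .
\end{equation}

\emph{The residue at $\infty$.} By~\eqref{V} and Lemma~\ref{lem:fun}(1),
\[
C=z^3+3z^2\Bigl(\sum_mp_mU_m+\sum_k\xi_k\,\p_kF\Bigr)+\frac{\hbar z}{4}+O(y^{-2}),
\]
and the last term contributes nothing. For $f=z$, $z^3$ or $z^2U_m$ the form $f\,dx/x$ is holomorphic at $y=1$, so $\res_\infty f=-\res_0f$. From $D(z^2)=-2y$ we get $z^2=1-2\sum_mc_mx^m/m^2$. Hence
\[
\res_\infty z=\res_\infty z^3=1,\qquad \res_\infty(z^2U_m)=2c_m/m^2 .
\]
Two integrations by parts give
\[
\res_\infty(z^2\xi_k)=2\res_\infty(y\,D^{k+1}y)=-2\Res_{y=\infty}(D^ky)\,dy=-2\delta_{k,1}.
\]
Adding up and using the dilaton equation, we find
\begin{equation}\label{resinf}
\res_\infty C=1+6\sum_m\frac{c_m}{m^2}\,p_m-6\,\p_1F+\frac\hbar4=1-6\,\chi\Phi .
\end{equation}

\emph{The residue at $1$.} Here $dx/x=-s\,ds$, so this residue vanishes if $C^+$ is regular. By~\eqref{V} and Lemma~\ref{lem:fun}(3),
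\begin{align*}
V^-&=Y, &
(\nabla^2\Phi)^+&=\beta^++(\nabla^+)^2F+(\nabla^-)^2F,\\
(\nabla^2\Phi)^-&=2\nabla^+Y, &
(\nabla^3\Phi)^+&=(\nabla^+)^3F+3\nabla^+(\nabla^-)^2F .
\end{align*}
The right hand sides are computed in the variables $t$, and the substitution is made afterwards. Since $\nabla^+Q=2Y\nabla^+Y+\hbar\nabla^+(\nabla^-)^2F$, these formulas give
\[
C^+=(V^+)^3+3\hbar V^+(\nabla^+)^2F+\hbar^2(\nabla^+)^3F+3V^+Q+3\hbar\nabla^+Q .
\]
Every term is regular, by Lemma~\ref{lem:fun}(2) and the loop equation. So $\res_1C=0$.

With~\eqref{res0} and~\eqref{resinf}, the identity~\eqref{sum} is now six times the equation~\eqref{cj} for~$\Phi$.
\end{proof}

\subsection{Virasoro constraints}

It remains to produce an admissible potential. We start from the operators
\begin{multline*}
L_m=\sum_{k\ge0}\frac{(2k+2m+1)!!}{(2k-1)!!}\,\tilde t_k\p_{k+m}\\
+\frac\hbar2\sum_{i+j=m-1}(2i+1)!!\,(2j+1)!!\,\p_i\p_j
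+\delta_{m,-1}\frac{t_0^2}{2\hbar}+\frac{\delta_{m,0}}8,\qquad m\ge-1,
\end{multline*}
where $i,j\ge0$, $(-1)!!=1$ and $\p_{-1}=0$. They obey the Virasoro relations $[L_l,L_m]=2(l-m)L_{l+m}$. We use two gradings:
\[
\operatorname{wt}t_k=1,\quad\operatorname{wt}\hbar=2;\qquad\qquad
\deg t_k=1-k,\quad\deg\hbar=3 .
\]
The operator $L_m$ raises $\deg$ by $m$. The proof of the next lemma is the one given for Airy structures in~\cite{KS}.

\begin{lemma}\label{lem:vir}
There is a unique potential $F^{(0)}$ that vanishes at $t=0$ and satisfies $L_me^{F^{(0)}/\hbar}=0$ for all $m\ge-1$. All its monomials have $\deg=3$.
\end{lemma}

\begin{proof}
For a series $F$ whose terms have weight at least $3$, put $E_m=\hbar e^{-F/\hbar}L_me^{F/\hbar}$. Adding to $F$ a series $\phi$ of weight $w+1\ge3$ changes $E_m$ by $-(2m+3)!!\,\p_{m+1}\phi$ plus terms of weight greater than $w$. This proves uniqueness.

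Suppose that $\deg F=3$ and that no $E_m$ has terms of weight less than $w$. For $w=2$ this holds with $F=0$. Let $e_m$ be the weight $w$ part of $E_m$. Modulo terms of weight at least $w+2$,
\[
\hbar^2e^{-F/\hbar}L_lL_me^{F/\hbar}\equiv-\hbar\,(2l+3)!!\,\p_{l+1}e_m,
\qquad \hbar E_m\equiv0 .
\]
The Virasoro relations therefore say that the form $\sum_me_m\,dt_{m+1}/(2m+3)!!$ is closed. Its primitive $\phi$ vanishing at $t=0$ has weight $w+1$ and $\deg\phi=3$. Replacing $F$ by $F+\phi$ raises $w$ by one. In the limit we obtain a solution. It is a potential, because $\deg(\hbar^gt_{k_1}\cdots t_{k_n})=3$ means that $\sum k_i=3g-3+n$.
\end{proof}

\subsection{Construction of the potential}

For odd $r\ge1$ put $\theta_r=B_{r+1}/(r(r+1))$, where $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers. The following fact is classical; see for example~\cite{BrM}.

\begin{lemma}\label{lem:stirling}
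We have $z^-=\exp\bigl(-\sum_r\theta_rD^{-r}\bigr)s$.
\end{lemma}

\begin{proof}
Write $z^-=\sum_jR_js^{2j+1}/(2j+1)!!=\sum_jR_j(-D^{-1})^js$. As $N\to\infty$, Laplace's method gives
\begin{align*}
N!=N^{N+1}\int_0^\infty x^N\,dy
&=N^{N+1}e^{-N}\int_{-\infty}^{\infty}e^{-Ns^2/2}\,\frac{dz}{ds}\,ds\\
&\sim\sqrt{2\pi N}\,N^Ne^{-N}\sum_jR_jN^{-j}.
\end{align*}
By Stirling's series, $\sum_jR_jN^{-j}=\exp\sum_r\theta_rN^{-r}$. Now replace $N^{-1}$ by $-D^{-1}$.
\end{proof}

Let $u$ be a formal variable. Put
\[
O_r=\sum_{k\ge0}\tilde t_k\p_{k+r}-\frac\hbar2\sum_{i+j=r-1}(-1)^i\p_i\p_j,
\qquad O=\sum_{r\text{ odd}}\theta_ru^rO_r,
\]
and define $F^{(u)}$ by the following identities in $\C((\hbar))[[u,t_0,t_1,\dots]]$:
\begin{equation}\label{Z}
Z_0=e^{F^{(0)}/\hbar},\qquad Z=e^OZ_0=e^{F^{(u)}/\hbar}.
\end{equation}

\begin{proposition}\label{prop:exist}
The series $F^{(1)}=F^{(u)}|_{u=1}$ is well defined and is an admissible potential.
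\end{proposition}

\begin{proof}
\emph{Finiteness.} The series $H=\hbar\log(e^{\tau O}Z_0)$ satisfies $\p H/\p\tau=\hbar e^{-H/\hbar}Oe^{H/\hbar}$. The right hand side is an expression in the derivatives of $H$ with no negative powers of~$\hbar$. By induction on the power of $u$, neither $H$ nor $F^{(u)}=H|_{\tau=1}$ contains such powers. Now set $\deg u=-1$. Then $O$ preserves $\deg$, so $\deg F^{(u)}=3$. Thus $u^j\hbar^gt_{k_1}\cdots t_{k_n}$ can occur in $F^{(u)}$ only if
\[
j+k_1+\dots+k_n=3g-3+n .
\]
This leaves finitely many monomials for each $(g,n)$. For $2g-2+n\le0$ it leaves only $u^0\hbar$, which is absent from $F^{(0)}$. Hence $F^{(1)}$ is a potential.

\emph{The dilaton equation.} Let $\Delta=\sum_k\tilde t_k\p_k+2\hbar\,\p/\p\hbar+\frac1{24}$. Then $3\Delta-L_0$ is twice the Euler operator of the grading $\deg$, so $\Delta Z_0=0$. Since $\Delta$ commutes with every $O_r$, we get $\Delta Z=0$. This is the dilaton equation.

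\emph{The loop equation.} For $k\ge0$ put $a_k=\hbar\p_k$ and $a_{-k-1}=(-1)^k\tilde t_k$. The definition of $O_r$ gives
\begin{equation}\label{shift}
[O_r,a_m]=-a_{m+r},\qquad m\in\Z .
\end{equation}
For odd Laurent polynomials $f,f_1,f_2$ in $s$ define
\begin{align*}
J(f)&=\sum_{m\in\Z}(D^{m+2}f)\,a_m,\\
S(f_1,f_2)&=\sum_{l,m\in\Z}(D^{l+2}f_1)(D^{m+2}f_2)\,(a_{l-1}a_m+a_la_{m-1}).
\end{align*}
Let colons denote the normal ordering, with derivatives on the right. The difference $a_la_m-{:}a_la_m{:}$ equals $(-1)^l\hbar$ if $l\ge0$ and $l+m=-1$, and is zero otherwise. In $a_{l-1}a_m+a_la_{m-1}$ the two corrections cancel unless $l=m=0$. So each coefficient of $S(f_1,f_2)$ in $s$ is a normally ordered operator with finitely many values of $l+m$. It therefore acts on formal series in $t$, each coefficient of the result being a finite sum. The same cancellation shows that
\begin{equation}\label{SJ}
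S(f,f)=D\bigl({:}J(f)^2{:}\bigr)+\hbar\,(D^2f)^2 .
\end{equation}

For $f=s$ we have $(D^2s)^2=D(s^{-4}/4)$ and
\[
-J(s)=\sum_{k\ge0}\frac{s^{2k-1}}{(2k-1)!!}\,\tilde t_k+\hbar\sum_{k\ge0}\frac{(2k+1)!!}{s^{2k+3}}\,\p_k .
\]
The negative powers of $s$ in the even series ${:}J(s)^2{:}+\hbar s^{-4}/4$ sum to $2\hbar\sum_{m\ge-1}s^{-2m-4}L_m$. Hence $S(s,s)Z_0$ is regular.

By~\eqref{shift} we have $[O_r,S(f_1,f_2)]=-S(D^{-r}f_1,f_2)-S(f_1,D^{-r}f_2)$. Exponentiating, we obtain, order by order in $u$,
\[
e^OS(s,s)e^{-O}=S(f_u,f_u),\qquad f_u=\exp\Bigl(-\sum_r\theta_ru^rD^{-r}\Bigr)s .
\]
So $S(f_u,f_u)Z=e^OS(s,s)Z_0$ is regular. Divide by $Z$ and expand using~\eqref{SJ}. The coefficient of each monomial in $\hbar$, $t$ and $s$ is a polynomial in $u$, so we may set $u=1$. Then $f_u$ becomes $z^-$ by Lemma~\ref{lem:stirling}, and $J(f_u)$ becomes $\sum_k\tilde t_k\eta_k+\hbar\nabla^-$. In the notation~\eqref{YQ} for $F=F^{(1)}$, we conclude that
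\[
D\bigl(Y^2+\hbar(\nabla^-)^2F\bigr)+\hbar(\xi_0^-)^2
\]
is regular. By~\eqref{ode} this series equals $DQ-\hbar(\xi_0^+)^2$. Thus $DQ$ is regular, and so is the even series $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
Apply Proposition~\ref{prop:main} to $F^{(1)}$. Differentiate~\eqref{Phi} in $p_{\mu_1},\dots,p_{\mu_n}$, put $p=0$, and take the coefficient of $\hbar^g$. This gives the theorem with
\begin{equation}\label{P}
P_{g,n}(\mu_1,\dots,\mu_n)=\sum_{k_1,\dots,k_n}\bigl(\p_{k_1}\cdots\p_{k_n}F^{(1)}_{g,n}\bigr)\,\mu_1^{k_1}\cdots\mu_n^{k_n},
\end{equation}
a symmetric polynomial of degree at most $3g-3+n$.
\end{proof}

\section{Proof of the Bouchard--Mari\~no recursion}\label{sec:BM}

In this section we show that the recursion is the loop equation for $F=F^{(1)}$, written out coefficient by coefficient.

\subsection{The $n$-point functions}

For $n\ge1$ and $2g-2+n>0$ put
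\[
W_{g,n}=\sum_{\mu_1,\dots,\mu_n}\frac{h_{g;\mu}}{\bn!}\prod_{i=1}^n\mu_ix_i^{\mu_i}.
\]
By~\eqref{P} this is a polynomial in $1/z_1,\dots,1/z_n$, namely
\[
W_{g,n}=\nabla_1\cdots\nabla_nF_{g,n},\qquad \nabla_i=\sum_k\xi_k(z_i)\,\p_k .
\]
Set $W_{0,1}=0$, $W_{-1,n}=0$, and
\[
W_{0,2}=D_1D_2\log(z_1-z_2)=\frac{(1+z_1)(1+z_2)}{z_1z_2(z_1-z_2)^2},
\]
where $D_i$ is $D$ acting on the $i$th variable. With $I=\{2,\dots,n\}$, define
\[
\tW(z',z'')=W_{g-1,n+1}(z',z'',z_I)+
\sum_{\substack{g_1+g_2=g\\A\sqcup B=I}}W_{g_1,|A|+1}(z',z_A)\,W_{g_2,|B|+1}(z'',z_B).
\]
Finally, let $z\mapsto\bar z$ be the local involution $s\mapsto-s$.

\begin{theorem}\label{thm:BM}
For $n\ge1$ and $2g-2+n>0$,
\[
W_{g,n}(z_1,z_I)=\Res_{z=0}K\,\tW(z,\bar z),\qquad
K=\frac{1+z_1}{2z_1(z_1-z)(z_1-\bar z)}\,\frac{z\,dz}{1+z}.
\]
\end{theorem}

This is the topological recursion for the differentials $W_{g,n}\prod_i dx_i/x_i$. The coordinate called $t_i$ in~\cite{DKOSS} is our $1/z_i$.

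\subsection{From the loop equation to the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Applying $D_1D_2$ to $(D_1+D_2)\log(z_1-z_2)=1/(z_1z_2)$ gives
\begin{equation}\label{W02}
(D_1+D_2)W_{0,2}=\xi_0(z_1)\,\xi_0(z_2).
\end{equation}
The function $W_{0,2}(z,z_i)$ has a simple pole at $z=0$, so its even part in $s$ is regular. Its odd part is $\sum_k\eta_k\,\xi_k(z_i)$. This follows from~\eqref{W02} as in Lemma~\ref{lem:fun}(3), with $D_i$ in place of $m$. Therefore, for every $A\subset I$,
\[
\Bigl(\prod_{i\in A}\nabla_i\Bigr)Y\Big|_{t=0}=\delta_{A,\emptyset}\,z^-+\sum_g\hbar^g\,W^-_{g,|A|+1}(z,z_A).
\]
Let $\tW^{++}$ and $\tW^{--}$ be the parts of $\tW$ that are even in both arguments and odd in both arguments, restricted to $z'=z''=z$. Apply $\prod_{i\in I}\nabla_i$ to $Q$, put $t=0$, and take the coefficient of $\hbar^g$. For $(g,n)\ne(1,1)$ we find that $2z^-W_{g,n}^-+\tW^{--}$ is regular. Now $\tW^{++}$ is regular, and $\tW(z,\bar z)=\tW^{++}-\tW^{--}$ because $\tW$ is symmetric. Hence
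\begin{equation}\label{qle}
(z-\bar z)\,W_{g,n}^-(z,z_I)-\tW(z,\bar z)\quad\text{is regular.}
\end{equation}
For $(g,n)=(1,1)$ the term $\tW^{--}$ is replaced by $\beta^+$. By~\eqref{ode} and~\eqref{W02}, $D$ sends the even series $\beta^++W_{0,2}(z,\bar z)$ to $2(\xi_0^+)^2$. So this series is regular, and~\eqref{qle} holds again.

Since $W_{g,n}^+$ is regular and $dx/x$ vanishes at $z=0$, it follows from~\eqref{qle} that the forms
\[
W_{g,n}(z,z_I)\,\frac{dx}{x}\qquad\text{and}\qquad
\alpha=\frac{\tW(z,\bar z)}{z-\bar z}\,\frac{dx}{x}
\]
have the same principal part at $z=0$. The first form equals its principal part, because $\xi_k\,dx/x=d(D^{k+1}y)$ is the differential of a polynomial in $1/z$. The second changes sign under the involution. Thus
\[
W_{g,n}(z_1,z_I)\,\frac{dx_1}{x_1}
=\Res_{z=0}\frac{dz_1}{z_1-z}\,\alpha
=\frac12\Res_{z=0}\Bigl(\frac{dz_1}{z_1-z}-\frac{dz_1}{z_1-\bar z}\Bigr)\alpha .
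\]
Substituting $dx/x=-z\,dz/(1+z)$ on both sides gives the theorem.
\end{proof}

\begin{remark}
The form $K$ is holomorphic at $z=0$ and invariant under the involution, so $\Res_{z=0}Kf$ depends only on the principal part of $f^+$. One may therefore replace $\tW(z,\bar z)$ in the theorem by $-\tW(z,z)$ or by $-\tW(\bar z,\bar z)$, reading $W_{0,2}$ on the diagonal as $\beta$. These are the other two versions of the recursion stated in~\cite{DKOSS}.
\end{remark}

\section{Proof of the ELSV formula}\label{sec:ELSV}

It remains to recognize the coefficients of $F^{(1)}$ as Hodge integrals.

\subsection{Hodge integrals}

Let $\mathbb E$ be the Hodge bundle, so that $\lambda_j=c_j(\mathbb E)$. For formal variables $\sigma_1,\sigma_3,\dots$ put
\[
\mathcal F(\sigma)=\sum_{2g-2+n>0}\frac{\hbar^g}{n!}\sum_{k_1,\dots,k_n}t_{k_1}\cdots t_{k_n}
\int_{\oM_{g,n}}e^{\sum_r\sigma_r\ch_r(\mathbb E)}\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
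\]
We use two published results.
\begin{enumerate}
\item The Witten--Kontsevich theorem~\cite{Wi,Ko}, in its Virasoro form~\cite{DVV}, states that $L_me^{\mathcal F(0)/\hbar}=0$ for all $m\ge-1$. Kontsevich's proof does not use Hurwitz numbers.
\item Mumford's formula~\cite{Mu} gives $\ch_r(\mathbb E)=0$ for even $r>0$. For odd $r$, in the form due to Faber and Pandharipande~\cite[Proposition~2]{FP} with a point as the target, it states that
\[
\frac{\p}{\p\sigma_r}\,e^{\mathcal F(\sigma)/\hbar}=-\frac{B_{r+1}}{(r+1)!}\,O_r\,e^{\mathcal F(\sigma)/\hbar}.
\]
\end{enumerate}

\subsection{Identification of the potential}

\begin{theorem}
The ELSV formula~\eqref{elsv} holds for all $g\ge0$ and $n\ge1$ with $2g-2+n>0$.
\end{theorem}

\begin{proof}
By (1) and the uniqueness in Lemma~\ref{lem:vir}, $\mathcal F(0)=F^{(0)}$. Put $\sigma_r=-\tau\,(r-1)!\,u^r$. Then (2) becomes $\p_\tau e^{\mathcal F/\hbar}=Oe^{\mathcal F/\hbar}$, so at $\tau=1$ we have $\mathcal F=F^{(u)}$ by~\eqref{Z}. At $\tau=u=1$ the class under the integral is
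\[
\exp\Bigl(-\sum_{r\ge1}(r-1)!\,\ch_r(\mathbb E)\Bigr)=c(\mathbb E^\vee)=1-\lambda_1+\dots+(-1)^g\lambda_g .
\]
Therefore~\eqref{P} reads
\[
P_{g,n}(\mu_1,\dots,\mu_n)=\int_{\oM_{g,n}}\frac{c(\mathbb E^\vee)}{\prod_{i=1}^n(1-\mu_i\psi_i)},
\]
and Theorem~\ref{thm:pol} becomes~\eqref{elsv}.
\end{proof}

\begin{remark}
The first two terms of~\eqref{Phi} give~\eqref{elsv} for $(g,n)=(0,1)$ and $(0,2)$ as well, with the customary values $\mu_1^{-2}$ and $(\mu_1+\mu_2)^{-1}$ for the integral.
\end{remark}

\end{document}
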